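\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thmm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\M}{\mathfrak M}
\newcommand{\D}{\mathfrak D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathscr L}
\newcommand{\cC}{\mathscr C}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lone}{\mathbf{L}^1}
\newcommand{\Id}{\mathbf{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Expanding Semiflows: a Short Proof]{Expanding Semiflows on Branched Surfaces: a Short Proof of the Meromorphic Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{expanding semiflow, branched surface, transfer operator, Fredholm operator}

\begin{abstract}
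Butterley showed that the Laplace transform of the transfer operators of an expanding semiflow on a branched surface, acting on densities of bounded variation, is meromorphic on the half-plane $\Re z>-\lambda$, where $\lambda$ is the rate of expansion. We give a short proof. Once the surface is cut into finitely many rectangles the transform can be written in closed form, and one integration by parts shows that the only operator to be inverted is Fredholm. No Lasota--Yorke inequality is used, and the boundary and the discontinuities contribute only a term of finite rank.
\end{abstract}

\maketitle

\section{Introduction}

The long-time behaviour of a chaotic flow is encoded in the Laplace transforms of its correlation functions, and the first step in reading it off is to continue these transforms across the imaginary axis. Pollicott \cite{Po} and Ruelle \cite{Ru} did this for Axiom~A flows by presenting them as suspensions. Liverani \cite{Li} later worked with the semigroup of transfer operators itself and continued its Laplace transform as an operator-valued function.

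Butterley \cite{Bu} carried the second point of view over to expanding semiflows on branched surfaces, which are non-invertible and may be discontinuous. His main theorem \cite[Theorem~2]{Bu} says that the transform $\cP(z)$, acting on densities of bounded variation, is holomorphic for $\Re z>0$ and meromorphic for $\Re z>-\lambda$. His proof estimates the linearised flow and its derivatives at all times, modifies test functions in two ways to deal with the boundary, and deduces a growth bound for the semigroup. It then establishes a Lasota--Yorke inequality for the powers of $\cP(z)$ and applies Hennion's argument \cite{He} and Nussbaum's formula \cite{Nu}. We know of no other proof. The closest later result is \cite{Bu2}, which continues the scalar transforms of correlation functions for less regular suspension semiflows, again by way of a Lasota--Yorke inequality.

We prove the theorem, on the same space and the same half-plane, without any of these steps. The reason it holds is that the derivative of a density is transported with an extra factor, the inverse of the expansion. Hence a geometric series which converges on densities for $\Re z>0$ converges on their derivatives for $\Re z>-\lambda$. Every other term produced by differentiation is compact and needs no estimate. In particular we never examine the distortion or the discontinuities of long iterates. The spectral bounds of \cite[Proposition~2.7]{Bu} come out as a corollary.

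The tools are borrowed. The closed form for $\cP(z)$ is an operator version of Pollicott's formula for the correlations of a suspension \cite{Po}. The differentiation argument is Ruelle's, for interval maps, as presented by Baladi \cite[\S1.2]{Ba}. The analytic Fredholm theorem plays the same role in \cite{Bu2}, and cutting a branched surface into strips is familiar from the theory of templates \cite{BW}. What we add is the observation that the setting of \cite{Bu} provides a finite cut which preserves both the Banach space and the rate $\lambda$, so that these tools give the whole operator-valued statement. Cross-sections are avoided by design in \cite{Bu}. We use one, but only inside the proof.

\section{Results}\label{sec:results}

Let $\Omega$ be a $\cC^2$ branched surface with finitely many branches, possibly with boundary, carrying a $\cC^1$ Riemannian metric. Let $X$ be a $\cC^2$ vector field, tangent to the boundary, whose semiflow $\Phi^t$ is defined for all $t\ge0$. As in \cite{Bu}, there is an oriented $\cC^2$ foliation, with unit tangent field $V$, whose leaves are curves transverse to $X$. Section~\ref{sec:branched} spells out these terms, including the compactness of $\Omega$, which is implicit in \cite{Bu}. Expansion means that for some $C,\lambda>0$ the linearised flow satisfies\footnote{The assumption in \cite{Bu} is $\langle D\Phi^tu,V\rangle\ge C^{-1}e^{\lambda t}\langle u,V\rangle$ for all $u$. Taking $u=\pm X$ and $t\to\infty$ gives $\langle X,V\rangle=0$, and then $u=V$ gives \eqref{eq:exp}. The conditions imposed there on the lengths and end points of the leaves will not be needed.}
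\begin{equation}\label{eq:exp}
D\Phi^tV=\alpha_tV+\beta_tX,\qquad \abs{\alpha_t}\ge C^{-1}e^{\lambda t}\qquad(t\ge0).
\end{equation}

Write $\M$ for the complex measures on $\Omega$ with the total variation norm. For $\Re z>0$ define $\cP(z):\M\to\M$ by
\[
\cP(z)\mu(\eta):=\int_0^\infty e^{-zt}\mu(\eta\circ\Phi^t)\,dt,
\]
where $\eta$ is bounded and measurable. Let $\cC^1_0(\Omega)$ be the $\cC^1$ functions which vanish on the boundary, and for a vector field $U$ put
\[
\norm{D_U\mu}_\M:=\sup\{\abs{\mu(U\eta)}:\eta\in\cC^1_0(\Omega),\ \abs{\eta}_\infty\le1\}.
\]
The space $\D$ consists of the measures, absolutely continuous with respect to area, for which
\[
\norm{\mu}_\D:=\norm{\mu}_\M+\norm{D_X\mu}_\M+\norm{D_V\mu}_\M<\infty.
\]
This is the bounded variation space of \cite{Bu}, with the norm in which the estimates of \cite[\S\S4--5]{Bu} are made.\footnote{It is first introduced there by a supremum over continuous fields $U$. That formula has to be understood in the present sense, because $D_U\mu$ involves the divergence of $U$.}

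For an open subset $G$ of the line or the plane, $\BV(G)$ denotes the functions in $\Lone(G)$ whose distributional first derivatives are finite measures on $G$. We begin by choosing coordinates.

\begin{prop}\label{prop:coord}
There are a finite union $I$ of open unit intervals with disjoint closures, a function $r:I\to(0,\infty)$, a map $F$ into $I$ defined off a finite subset of $I$, and an injection $\psi$ of $Q:=I\times(0,1)$ onto a subset of $\Omega$ of full area, with the following properties.
\begin{enumerate}
\item The function $r$ is $\cC^2$ on $\overline I$ and $\rho:=\inf r>0$. On each component $J$ of its domain, $F$ extends to a $\cC^2$ diffeomorphism of $\overline J$ onto its image.
\item In the coordinates $\psi$ the semiflow moves $(x,y)$ upwards with speed $1/r(x)$, and continues from $(x,1)$ at $(Fx,0)$ whenever $Fx$ is defined.
\item For some $c>0$ and all $n$ we have $\abs{(F^n)'}\ge ce^{\lambda r_n}$ wherever $F^n$ is defined, where $r_n:=\sum_{k=0}^{n-1}r\circ F^k$.
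\item The map $f\mapsto\psi_*(f\,dx\,dy)$ is an isomorphism of $\BV(Q)$ onto $\D$.
\end{enumerate}
\end{prop}

This is proved in Section~\ref{sec:cut}. From now on we identify an absolutely continuous measure with its density on $Q$. Put $s(x,y):=r(x)y$ and, for $f\in\Lone(Q)$ and $g\in\Lone(I)$,
\[
Hf(x,y):=\int_0^yf(x,v)\,dv,\qquad Af(x):=\int_0^1f(x,v)\,dv,\qquad Eg(x,y):=g(x).
\]
For $z\in\mathbb C$ let $\cL_zg$ be the density of the measure $F_*(e^{-zr}g\,dx)$. Then
\begin{equation}\label{eq:L1}
\norm{\cL_zg}_{\Lone}\le e^{-\rho\Re z}\norm{g}_{\Lone}\qquad(\Re z>0).
\end{equation}

\begin{lem}\label{lem:formula}
If $\Re z>0$ and $f\in\Lone(Q)$, then
\begin{equation}\label{eq:formula}
\cP(z)f=re^{-zs}\bigl[H+E\cL_z(\Id-\cL_z)^{-1}A\bigr](e^{zs}f).
\end{equation}
\end{lem}

\begin{proof}
Given a bounded measurable $\eta$, put $h:=re^{-zs}\eta$. All iterates of $F$ are defined off a countable set of $x$. For the other $x$, splitting the orbit of $(x,y)$ into its successive vertical segments gives
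\[
\int_0^\infty e^{-zt}\eta(\Phi^t(x,y))\,dt
=e^{zs(x,y)}\Bigl[\int_y^1h(x,v)\,dv+\sum_{n\ge1}e^{-zr_n(x)}Ah(F^nx)\Bigr].
\]
Multiply by $f$ and integrate over $Q$. By Fubini's theorem and the definition of $\cL_z$, the first term gives $\int_Qh\cdot H(e^{zs}f)$ and the $n$th term of the sum gives $\int_Qh\cdot E\cL_z^nA(e^{zs}f)$. The series can be summed by \eqref{eq:L1}.
\end{proof}

\begin{prop}\label{prop:fredholm}
The operators $\cL_z$ are bounded on $\BV(I)$ and form an entire family. If $\Re z>-\lambda$, then $\Id-\cL_z$ is the sum of an invertible operator and a compact operator on $\BV(I)$.
\end{prop}

This is proved in Section~\ref{sec:fredholm}. We combine it with the analytic Fredholm theorem \cite[Theorem~C.8]{DZ}: if a holomorphic family of Fredholm operators on a Banach space, parametrised by a connected open subset of $\mathbb C$, is invertible at one point, then its inverse is meromorphic on that set, with principal parts of finite rank.

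\begin{thmm}[Butterley]\label{thm:main}
For $\Re z>0$ the operator $\cP(z)$ is bounded on $\D$ and depends holomorphically on $z$ in the operator norm of $\D$. This family extends meromorphically to $\{\Re z>-\lambda\}$, with principal parts of finite rank.
\end{thmm}

\begin{proof}
By Proposition~\ref{prop:fredholm}, $\Id-\cL_z$ is Fredholm of index zero on $\BV(I)$ for $\Re z>-\lambda$. For $\Re z>0$ it is injective by \eqref{eq:L1}, hence invertible, and its inverse is the restriction of the inverse on $\Lone(I)$. So $(\Id-\cL_z)^{-1}$, acting on $\BV(I)$, is holomorphic for $\Re z>0$ and meromorphic for $\Re z>-\lambda$, with principal parts of finite rank.

All the other factors in \eqref{eq:formula} are entire families of bounded operators between the $\BV$ spaces. Indeed $H$, $A$ and $E$ do not increase the $\Lone$ norm and commute with difference quotients in $x$, so they do not increase the variation in $x$, while $\partial_yHf=f$ and $\partial_yEg=0$. Multiplication by $r$ or by $s$ is bounded on $\BV(Q)$, and so multiplication by $e^{\pm zs}$ is entire. Since $\D\cong\BV(Q)$, formula \eqref{eq:formula} is the required extension.
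\end{proof}

For completeness we recover the spectral bounds and the pole at zero found in \cite[Proposition~2.7 and Theorem~3]{Bu}.

\begin{thmm}\label{thm:spectrum}
Let $\Re z>0$. On $\D$ the operator $\cP(z)$ has spectral radius at most $(\Re z)^{-1}$ and essential spectral radius at most $(\Re z+\lambda)^{-1}$. Moreover $\cP$ has a simple pole at $0$, and the range of its residue is the space of invariant measures in $\D$.
\end{thmm}

\begin{proof}
For $\Re w>0$, Fubini's theorem shows that $\cP(w)$ commutes with $\cP(z)$ and that $\cP(w)-\cP(z)=(z-w)\cP(z)\cP(w)$. Both identities persist under continuation in $w$. Taking $w=z-\zeta^{-1}$ gives
\[
(\zeta\,\Id-\cP(z))^{-1}=\zeta^{-1}\Id+\zeta^{-2}\cP(z-\zeta^{-1}).
\]
By Theorem~\ref{thm:main} the right side is holomorphic for $\abs\zeta>(\Re z)^{-1}$, and meromorphic with principal parts of finite rank for $\abs\zeta>(\Re z+\lambda)^{-1}$. This gives both bounds.

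For real $w>0$ we have $\norm{w\cP(w)\mu}_\M\le\norm\mu_\M$ and $w\cP(w)\mu(1)=\mu(1)$. So $0$ is a pole of order exactly one, with residue $\Pi=\lim_{w\downarrow0}w\cP(w)$. Clearly $\Pi$ fixes invariant measures. Conversely $\norm{(\Id-e^{-wt}\Phi^t_*)\cP(w)\mu}_\M\le t\norm\mu_\M$, and multiplying by $w$ and letting $w\downarrow0$ shows that $\Pi\mu$ is invariant.
\end{proof}

It remains to fix the terminology and to prove the two propositions.

\section{Branched Manifolds}\label{sec:branched}

Following Williams \cite{Wi} and \cite[\S3]{Bu}, a $\cC^2$ branched surface is a metrizable space covered by the interiors of charts $\varphi:\mathbf U\to\mathbb R^2$ whose transition maps are $\cC^2$ diffeomorphisms. Each $\mathbf U$ is a union of closed \emph{sheets} (the subcharts of \cite{Bu}), which $\varphi$ maps homeomorphically onto their images. A function or vector field is $\cC^k$ if it is so on every sheet. We use charts in which the leaves of the foliation are horizontal. The second coordinate of $\varphi$ is the \emph{height}, and a \emph{plaque} is an arc which $\varphi$ maps homeomorphically onto a horizontal segment.

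The geometric hypotheses of Section~\ref{sec:results} have the following meaning.
\begin{enumerate}
\item[(H1)] \emph{Finitely many branches, with boundary tangent to $X$.} The space $\Omega$ is compact. Near each point it is a finite union of sheets, each a disc or a half-disc bounded by a flow line.
\item[(H2)] \emph{$\Phi$ is the semiflow of $X$.} Orbits are integral curves of $X$. On each sheet, off the bounding flow line, $\Phi$ agrees with the local flow of $X$ in that sheet.
\item[(H3)] \emph{The leaves are curves.} If two plaques of a chart meet, their union is a plaque.
\end{enumerate}

\begin{rem}
These hypotheses are given in words in \cite{Bu}. Compactness and regularity of the sheets are not stated there, but they underlie the uniform constants and the compact embedding of $\BV$ in $\Lone$ on the sheets \cite[Lemma~5.4]{Bu}. We make no claim for non-compact surfaces, or for sheets which are arbitrary closed sets. No Markov property is assumed. Any finite number of sheets may merge, a boundary line may run into the interior, and the surface may split along a flow line, making $\Phi^t$ discontinuous as on a Lorenz template.
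\end{rem}

\begin{defin}[Rectangle]
A \emph{rectangle} $R$ is the image of a $\cC^2$ embedding of $[0,1]^2$ in a sheet which takes upward vertical segments to flow lines and horizontal segments to plaques. It has a \emph{top}, a \emph{bottom} and two \emph{sides}. We write $R^\circ$ for the image of the open square.
\end{defin}

By (H2), the orbit of a point of $R$ which is not on a side runs up $R$ to the top. By transversality, a local first integral of $X$ and the height are $\cC^2$ coordinates on a sheet. Hence, by (H1), every point has a neighbourhood which is a finite union of rectangles, and $\Omega$ is a finite union of rectangles $R_1,\dots,R_m$. After subdividing we may assume, by the Lebesgue number lemma, that any two of them which meet lie in the interior of a common chart. We orient that chart so that the height increases along the flow in both.

\section{Cutting $\Omega$ into Rectangles}\label{sec:cut}

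Here we prove Proposition~\ref{prop:coord}. The first step is to remove the overlaps between the $R_i$.

\begin{lem}\label{lem:tiles}
The surface $\Omega$ is a finite union of rectangles $T$, called tiles, such that the sets $T^\circ$ are disjoint and open in $\Omega$. After finitely many points are removed, the top of each tile falls into open arcs, each lying in the bottom of a tile.
\end{lem}

\begin{proof}
Suppose that $R_i$ meets $R_j$. By (H3), their plaques at a given height are disjoint, or meet end to end, or overlap in an arc each of whose ends is on a side of $R_i$ or $R_j$. In the last case the orbits through the interior of the arc run up both rectangles until they reach the lower of the two tops. Both rectangles therefore contain the closed strip swept out in this way. Each side of the strip lies in a side of $R_i$ or $R_j$, so at every greater height the overlap is exactly the cross-section of the strip. It follows that $R_i^\circ\cap R_j$ is a product of two intervals, possibly empty, in the coordinates of $R_i$.

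Cut each $R_i$ into a grid along the edges of these products, for all $j$. An open cell of the grid is either disjoint from $R_j$ or contained in it. In the second case it is open in $R_j$, because the common chart embeds $R_j$ and maps the cell onto an open subset of the plane. So the complement of the cell meets every $R_j$ in a closed set, and the cell is open in $\Omega$. Keep those cells of $R_i$ which lie in no $R_j$ with $j<i$. They are disjoint and their closures, the tiles, cover $\Omega$.

A side of a tile meets the top of a tile $T$ in at most one point. Remove these points from the top of $T$ and let $p$ be a remaining point. Some tile $T'$ contains $\Phi^{t_n}p$ for a sequence $t_n\downarrow0$, and hence contains $p$. Since the height increases along the orbit, $p$ is not on the top of $T'$, and in particular $T'\neq T$. Nor is $p$ in the open set $(T')^\circ$, which misses $T^\circ$. So $p$ is on the bottom of $T'$. By (H3) this bottom meets the top of $T$ in an arc whose ends lie on sides, so it contains the whole remaining arc through $p$.
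\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coord}]
Let $I$ have one interval for each tile and let $\sigma:\overline I\to\Omega$ be a regular $\cC^2$ parametrisation of the bottoms. Let $r(x)$ be the time which $\sigma(x)$ takes to reach the top of its tile, and put $\psi(x,y):=\Phi^{r(x)y}\sigma(x)$. The flow of $X$ in a sheet is $\cC^2$ and transverse to the top. So $r$ is positive and $\cC^2$ on $\overline I$ by the implicit function theorem, and $\psi$ extends to a $\cC^2$ diffeomorphism of each closed square onto its tile. On the intervals corresponding to the arcs of Lemma~\ref{lem:tiles}, define $F$ by
\[
\sigma(Fx)=\Phi^{r(x)}\sigma(x).
\]
On each of them $F$ is the change of parameter between two regular $\cC^2$ parametrisations of one closed arc. This proves (1) and (2).

Differentiating $\sigma(F^nx)=\Phi^{r_n(x)}\sigma(x)$ gives
\[
(F^n)'(x)\,\sigma'(F^nx)=D\Phi^{r_n(x)}\sigma'(x)+r_n'(x)X.
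\]
The vector $\sigma'$ is parallel to $V$ and its length is bounded above and away from zero. Comparing $V$-components and using \eqref{eq:exp} gives (3).

For (4), let $\mu=\psi_*(f\,dx\,dy)$ with $f\in\Lone(Q)$, and regard $V,X$ as a $\cC^1$ frame on $\overline Q$. Extension by zero is bounded from $\BV(Q)$ to $\BV(\mathbb R^2)$ \cite[\S5.4]{EG}. Hence $\abs{\int_Qf\,U\phi}\le C'\norm f_{\BV}\abs\phi_\infty$ for $U\in\{V,X\}$ and $\phi\in\cC^1(\overline Q)$. Taking $\phi=\eta\circ\psi$ bounds $\norm\mu_\D$ by a multiple of $\norm f_{\BV}$. Conversely, write $\partial_x=aV+bX$ with $a,b\in\cC^1(\overline Q)$. For $\phi\in\cC^1(Q)$ of compact support,
\[
\partial_x\phi=V(a\phi)+X(b\phi)-(Va+Xb)\phi .
\]
Since the sets $T^\circ$ are open in $\Omega$, the functions $a\phi$ and $b\phi$ extend by zero to elements of $\cC^1_0(\Omega)$. Thus $\abs{\int_Qf\,\partial_x\phi}\le C'\norm\mu_\D\abs\phi_\infty$, and likewise for $\partial_y$.
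\end{proof}

\section{$\Id-\cL_z$ is Fredholm}\label{sec:fredholm}

We follow Ruelle's argument \cite[\S1.2]{Ba}. Write $\M(I)$ for the complex measures on $I$, and $\partial:\BV(I)\to\M(I)$ for the derivative.

\begin{proof}[Proof of Proposition~\ref{prop:fredholm}]
Fix $z\in\mathbb C$ and put $w:=e^{-zr}/F'$. This function is $\cC^1$ on the closure of each component $J=(a,b)$ of the domain of $F$. For $g\in\BV(I)$ and $\phi\in\cC^1(I)$ of compact support,
\[
\int_I\cL_zg\cdot\phi'\,dx=\sum_J\int_Jwg\cdot(\phi\circ F)'\,dx .
\]
Integrating by parts on each $J$ gives
\begin{equation}\label{eq:commute}
\partial\cL_z=M\partial+K,
\end{equation}
where $M\nu:=F_*(w\nu)$ for $\nu\in\M(I)$, and
\[
Kg:=F_*(w'g\,dx)+\sum_{J=(a,b)}\bigl[(wg)(a+)\,\delta_{F(a+)}-(wg)(b-)\,\delta_{F(b-)}\bigr].
\]
Here $F_*$ discards any mass on the finite set where $F$ is undefined, and Dirac masses outside $I$ are dropped. The first term of $K$ factors through the inclusion $\BV(I)\subset\Lone(I)$, which is compact by Helly's selection theorem. The second term is bounded and has finite rank. So $K:\BV(I)\to\M(I)$ is compact. Identity \eqref{eq:commute} also shows that $\cL_z$ is bounded on $\BV(I)$, and the family is entire because $\cL_zg=\cL_0(e^{-zr}g)$.

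Now let $\Re z>-\lambda$. The operator $M^n$ multiplies a measure by $e^{-zr_n}/(F^n)'$ and pushes it forward by $F^n$. So Proposition~\ref{prop:coord}(3) gives
\[
\norm{M^n}\le c^{-1}e^{-(\Re z+\lambda)\rho n}.
\]
Let $S:\M(I)\to\BV(I)$ be integration from the left end of each component of $I$. Then $\partial S=\Id$ and $\Id-S\partial$ has finite rank. The operator $N:=SM\partial$ satisfies $N^n=SM^n\partial$ for $n\geq1$, so $\Id-N$ is inverted by its geometric series. Finally, by \eqref{eq:commute},
\[
\Id-\cL_z=(\Id-N)-SK-(\Id-S\partial)\cL_z ,
\]
and the last two terms are compact.
\end{proof}

\end{document}
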